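\documentclass[aps,showpacs,preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{The geometric phase factors that can be obtained by encircling
exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Comment on [Phys.~Rev.~E \textbf{67}, 026204 (2003)], Dembowski
\emph{et al.} reject a phase factor $i$ that had been proposed for a loop
around an exceptional point of a two-state system. We determine all sets
of geometric phase factors of $N$-state Hamiltonians $H_0+\lambda H_1$
whose only degeneracies are square-root exceptional points. Apart from a
sign there are $(N-1)(N-2)$ independent factors. For $N\ge4$ they can be
prescribed at will. For $N=3$ there is exactly one restriction: the
factors never form the group $\{\pm1,\pm i\}$.
\end{abstract}
\pacs{03.65.Vf,02.30.-f}
\maketitle

In \cite{Dembo:01} the modes of a microwave cavity were followed around an
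exceptional point (EP). The result agrees with the prediction
\cite{Heiss:99} that two turns reverse their sign. Rotter \cite{Rotter:03}
proposed a scheme with a further factor $i$, and in \cite{Comment:03} her
rules for the two orientations of the loop were shown to conflict. That
argument concerns one scheme, two states and one EP.

Later, Mailybaev \emph{et al.} \cite{MKS:05} proved that the phase of a
double loop is $\pi$ for symmetric Hamiltonians of any dimension. For
nonsymmetric ones they found the leading correction for small loops. In
general the phase is a holonomy which need not be a sign
\cite{Mehri:08,Pap:22}. Loops around several EPs have been classified by
permutations of the levels and phases $0$ or $\pi$ \cite{Lee:12,Ryu:24},
and roots of unity were obtained for transport within a set of EPs of
higher order \cite{Holler:20}. To our knowledge it has remained open which
factors the different loops of one system can produce. We answer this for
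any number of states and a linear dependence on one complex parameter.

Let $H(\lambda)=H_0+\lambda H_1$ be a complex $N\times N$ matrix, and let
$\Pi(E,\lambda)=\det(E-H)$. We call $H$ \emph{regular} if $H_1$ has
distinct eigenvalues and every degeneracy is a square-root EP, i.e.\ if
$\Pi=\partial_E\Pi=0$ implies $\partial_\lambda\Pi\ne0$ and
$\partial_E^2\Pi\ne0$. This is the generic situation. The curve $\Pi=0$,
completed by $N$ points at infinity, is then a smooth plane curve $\Sigma$
of genus $g=(N-1)(N-2)/2$.

A \emph{cycle} $\gamma$ is a closed path on $\Sigma$ that avoids the EPs
and infinity. It describes a loop of $\lambda$ together with a level that
returns to itself. Let the column $v$ and the row $u$ be right and left
eigenvectors, single valued along $\gamma$. Parallel transport multiplies
the right eigenvector by the geometric phase factor \cite{Garrison:88}
\begin{equation}
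\chi(\gamma)=\exp\left(-\oint_\gamma\frac{u\,dv}{uv}\right),
\label{chi}
\end{equation}
which does not depend on the normalization. Cycles
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ form a \emph{canonical system}
if their intersection numbers are $\alpha_m\cdot\beta_n=\delta_{mn}$ and
$\alpha_m\cdot\alpha_n=\beta_m\cdot\beta_n=0$. Our result is the following
theorem.

\begin{quote}
\emph{Let $N\ge3$, and let $2g$ nonzero complex numbers be given. They are
the phase factors of some regular $N$-state Hamiltonian on some canonical
system, with exactly one exception: $N=3$, both numbers lie in
$\{\pm1,\pm i\}$, and at least one of them is $\pm i$.}
\end{quote}

The factors of all cycles form a group $\mathcal G$. We shall see that it
is generated by $-1$ and the factors of a canonical system. Hence
\emph{the groups that occur are exactly those generated by $-1$ and
$(N-1)(N-2)$ further nonzero numbers, except for $\{\pm1,\pm i\}$ when
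$N=3$.}

The proof treats three states by elliptic functions. It then couples
further states weakly, and finally uses the freedom in the choice of the
cycles.

We begin with the local behavior, which is known \cite{MKS:05}. On
$\Sigma$ the adjugate of $E-H$ has rank one, because $\partial_E\Pi$ and
$\partial_\lambda\Pi$ are linear in its entries and do not vanish
together. Locally it equals $vu$ with holomorphic nonzero $v$ and $u$, and
then $uv=\partial_E\Pi$. At an EP, $t=E-E_{\rm EP}$ is a coordinate in
which $uv$ and $d\lambda/dt$ have simple zeros. Differentiating the
eigenvalue equations at $t=0$ gives $(H-E)v'=v$ and $u'(H-E)=u$, so that
$uv'=u'v$. The form in Eq.~(\ref{chi}) therefore has residue $1/2$. The
transported vector $\hat v$ is $t^{-1/2}$ times a holomorphic nonzero
vector, and a double loop around the EP yields $-1$.

At infinity we use a basis in which $H_1={\rm diag}(b_j)$. On the sheet
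$E\sim b_j\lambda$ we put $v_j=u_j=1$. The other components are
$O(\lambda^{-1})$, so the form is $O(\lambda^{-3})\,d\lambda$ and
\begin{equation}
\hat v_j={\rm const}\,[1+O(\lambda^{-2})],\qquad
\hat v_k=O(\lambda^{-1})\quad(k\ne j).
\label{infty}
\end{equation}
Elsewhere the form is holomorphic. This gives the generators of
$\mathcal G$ stated above, and $\mathcal G=\{\pm1\}$ for $N=2$. It also
shows that
\begin{equation}
\rho(\gamma)=\chi(\gamma)^2
=\exp\left(-\oint_\gamma\frac{u\,dv-du\,v}{uv}\right)
\label{rho}
\end{equation}
depends only on the homology class of $\gamma$ in $\Sigma$. The sign of
each $\chi$ can be changed by a detour around an EP. It thus suffices to
find the set $\mathcal R_N$ of all lists
\[
(x_1,y_1;\dots;x_g,y_g),\qquad x_n=\rho(\alpha_n),\quad
y_n=\rho(\beta_n),
\]
that occur. This set is invariant under the group ${\rm Sp}(2g,\mathbb Z)$
of changes of the canonical system. A symmetric $H$ has $u=v^T$ and gives
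the list $(1,\dots,1)$. Regular symmetric Hamiltonians exist for every
$N$, as Eq.~(\ref{weak}) below will show.

\emph{For three states, $\rho^2\equiv1$ implies $\rho\equiv1$.} Here
$\Sigma=\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with ${\rm Im}\,\tau>0$. Let
$z$ be the coordinate on $\mathbb C$ and $z_1,z_2,z_3$ the points at
infinity. Consider
\begin{equation}
\psi(z)=\hat v(z)\sqrt{d\lambda/dz}.
\end{equation}
The square roots cancel at the EPs, so $\psi$ is a meromorphic vector
function on $\mathbb C$ without zeros. For each period $\omega$ it obeys
$\psi(z+\omega)=m(\omega)\psi(z)$, where $m^2=\rho$. Since $d\lambda/dz$
has double poles without residue, Eq.~(\ref{infty}) shows that the only
pole of $\psi_j$ modulo periods is $z_j$, and that
\begin{equation}
\psi_j(z)={\rm const}\,\left[(z-z_j)^{-1}+O(z-z_j)\right].
\label{laurent}
\end{equation}

Put $z_1=0$ and assume $\rho^2\equiv1$. Then $\psi_1^4$ is elliptic, and
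its Laurent series has no term $z^{-3}$. Its odd part is an elliptic
function with at most one simple pole, and therefore vanishes. Hence
$\psi_1(-z)$ is a constant multiple of $\psi_1(z)$. This forces
$m(\omega)=m(-\omega)=1/m(\omega)$, i.e.\ $\rho\equiv1$, and proves the
exception in the theorem.

\emph{Every pair $(x,y)\notin\{\pm1\}^2$ belongs to $\mathcal R_3$.} We
use the known representation of the eigenvectors of a linear matrix family
by Cauchy kernels \cite{Ball:99}; flat connections defined by such kernels
are studied in \cite{Ball:99,BenZvi:03}. Let $\sigma$ and $\zeta$ be the
Weierstrass functions, and let $\eta=\zeta(z+1)-\zeta(z)$. For $\xi$ not a
period, Hermite's solution of the Lam\'e equation is
\begin{equation}
L(z)=\frac{\sigma(z+\xi)}{\sigma(z)\sigma(\xi)}\,e^{-\zeta(\xi)z}
=\frac1z+O(z).
\end{equation}
By Legendre's relation its multipliers for the periods $1$ and $\tau$ are
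$e^{2\pi is}$ and $e^{-2\pi ir}$, where $r$ and $s$ are defined by
\begin{equation}
\xi=r+s\tau,\qquad \zeta(\xi)-\eta\xi+2\pi is=0.
\label{hecke}
\end{equation}
An entire function with these multipliers is zero. Indeed, its quotient by
$L$ is elliptic, has at most one simple pole, and vanishes at the origin.

Embed the torus as a plane cubic and choose generic affine coordinates
$E,\lambda$. Then $\lambda$ has only simple branch points. It has three
simple poles $z_j$, with $z_j-z_k\ne\pm\xi$ modulo periods, at which
$E/\lambda$ takes distinct finite values $b_j$. Put $L_j=L(z-z_j)$. The
function $(E-b_j\lambda)L_j$ has the multipliers of $L$ and at most simple
poles at the $z_k$. Subtracting the poles gives
\begin{equation}
(E-b_j\lambda)L_j=\sum_kA_{jk}L_k .
\label{core}
\end{equation}
For $j\ne k$ we have
$A_{jk}=(b_k-b_j)L(z_k-z_j)\,{\rm Res}_{z_k}\lambda\ne0$. The Hamiltonian
$A+\lambda\,{\rm diag}(b_j)$ has the given cubic as its curve $\Sigma$.
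It is regular and depends locally holomorphically on $(\tau,\xi)$.

For this Hamiltonian $\psi_j=hL_j$ with a scalar function $h$. The vectors
$(\psi_j)$ and $(L_j)$ have the same poles and no zeros, so $h'/h$ is
entire and elliptic, hence constant. It vanishes at $z_1$ by
Eq.~(\ref{laurent}). Thus $h$ is constant, and the pair realized is
\begin{equation}
(x,y)=(e^{4\pi is},e^{-4\pi ir}).
\end{equation}
It remains to solve Eq.~(\ref{hecke}) for $\tau$ when $r,s$ are given. We
may first transform $(x,y)$ by ${\rm SL}(2,\mathbb Z)$.

If $x$ and $y$ are not both of modulus one, we may assume that $s$ is not
real. Then $\cot\pi\xi=-2is$ has a solution $\xi_0$. The function
$\zeta(\xi)-\eta\xi$ has period $1$ and tends locally uniformly to
$\pi\cot\pi\xi$ as ${\rm Im}\,\tau\to\infty$. Put $\tau=(\xi'+n-r)/s$ with
$\xi'$ near $\xi_0$, and let the integer $n$ tend to $+\infty$ or
$-\infty$ so that ${\rm Im}\,\tau\to\infty$. Hurwitz's theorem gives an
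isolated solution for large $|n|$.

If $|x|=|y|=1$, we can arrange that none of $x$, $y$, $x/y$ equals $1$.
Otherwise the pair is equivalent to some $(x',1)$ with $x'^2\ne1$, and
hence to $(x',1/x')$, which has this property. After inverting both
numbers if necessary, we can take $0<r,s<1/2$ with $r+s>1/2$. For such
$r,s$, Chen, Kuo, Lin and Wang \cite{CKLW:18} proved that
Eq.~(\ref{hecke}) has exactly one solution in the part of the upper half
plane given by $0\le{\rm Re}\,\tau\le1$, $|\tau-1/2|\ge1/2$. (Their
theorem also excludes points $(r,s)$ of order four. This is the
counterpart, for the Lam\'e equation, of the exception found above.)

This settles $N=3$. We note for later use that $(x,y)$ is attained at an
\emph{isolated} point $(\tau,\xi)$ in both cases.

For more states we need solutions that survive perturbations. Call a zero
of a holomorphic map $F$ with values in $\mathbb C^n$ \emph{stable} if it
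is isolated on some $n$-dimensional complex submanifold through it.
Rouch\'e's theorem \cite{Aizenberg:83} states that two holomorphic maps
$F,\tilde F$ from a closed ball of $\mathbb C^n$ to $\mathbb C^n$ have the
same finite number of zeros, counted with multiplicity, if
$|\tilde F-F|<|F|$ on the boundary. Hence every map sufficiently close to
$F$ has a stable zero near a stable zero of $F$. In particular, $F$ takes
all values near $0$. Furthermore, if $X^0$ is a stable zero of $F_1(X)$
and $Y^0$ is one of $F_2(X^0,Y)$, then $(X^0,Y^0)$ is a stable zero of
$(F_1,F_2)$.

We now label the states by $0,\dots,N-1$ and consider
\begin{equation}
H(\lambda)={\rm diag}(e_j)+\varepsilon V,\qquad e_j=a_j+b_j\lambda,
\label{weak}
\end{equation}
with distinct $b_j$ and small $\varepsilon>0$. For $j<k$ we write
$V_{jk}=w_{jk}$ and $V_{kj}=f_{jk}w_{jk}$, with all $w_{jk}=w_{kj}$ and
$f_{jk}$ nonzero. Two configurations of the lines $E=e_j(\lambda)$ are
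used.
\begin{itemize}
\item[(I)] No three lines meet, and all $V_{jj}$ vanish.
\item[(II)] The lines $1,2,3$ pass through the origin, and no other three
lines meet. Their slopes and their block of $V$ are the $b_j$ and the
matrix $A$ of Eq.~(\ref{core}). The other $V_{jj}$ vanish.
\end{itemize}
All limits below are locally uniform in the parameters. The phase factors
depend holomorphically on the parameters when the cycles are carried along
continuously.

Near a crossing $(\lambda_*,E_*)$ put $\lambda=\lambda_*+\varepsilon\mu$
and $E=E_*+\varepsilon\nu$, with $\mu$ and $\nu$ bounded. The components
of $v$ and $u$ that do not belong to the crossing lines are
$O(\varepsilon)$. Eliminating them leaves
$[K(\mu)+O(\varepsilon)]v=\nu v$ with a holomorphic error, where $K(\mu)$
is the corresponding block of $V+\mu\,{\rm diag}(b_j)$. Each $K$ is
regular, so its EPs persist by the implicit function theorem. There are
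two for each pair of lines. They exhaust the $N(N-1)$ zeros of the
discriminant of $\Pi$, and so $H$ is regular.

The surface $\Sigma$ thus consists of $N$ spheres with holes, one for each
line, which we call sheets. A double crossing joins two sheets by a neck.
The triple crossing in (II) joins three sheets by a torus with three
holes, which we call the core.

Next we compute the transport from sheet to sheet. Consider sheet $j$ at a
distance $\delta\ge M\varepsilon$ from the nearest crossing on line $j$,
with $M$ large, and put $v_j=u_j=1$. The other components are
$O(\varepsilon/\delta)$. By Cauchy's estimate their derivatives are
$O(\varepsilon/\delta^2)$. The form in Eq.~(\ref{chi}) is therefore
$O(\varepsilon^2/\delta^3)\,d\lambda$, and its integral along a path that
leaves and approaches the crossings radially is $O(M^{-2})$.

Let first $\varepsilon\to0$ and then $M\to\infty$. The factor of a cycle
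tends to the product of the factors of its passages through the crossings.
Here the factor of a passage from $j$ to $k$ is computed with $K$ alone:
it is $\hat v_k$ at the $k$th point at infinity, if $\hat v_j=1$ at the
$j$th. For a symmetric $2\times2$ block it is $\pm1$, because
$\hat v^T\hat v$ is constant. A constant diagonal similarity
transformation then shows that the squared factor of a neck, traversed
from $j$ to $k>j$, is $f_{jk}$.

Join sheet $0$ to each sheet $j$ by a fixed path through the neck $0j$.
For $j=2,3$ in (II), go instead through the neck $01$ and the core. Set
$f=1$ on the necks used, and let $\mathcal E$ be the set of the other
necks. It consists of the pairs $jk$ with $1\le j<k$ and $k\ge4$, together
with $12,13,23$ in (I) and with $02,03$ in (II). For $N\ge4$ it has $g$
elements in (I) and $g-1$ in (II).

For $jk\in\mathcal E$, let $\beta_{jk}$ follow the fixed path to sheet
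$j$, cross the neck $jk$, and return along the fixed path of sheet $k$.
Then
\begin{equation}
\rho(\beta_{jk})\to f_{jk}\,\theta_j/\theta_k\qquad(\varepsilon\to0).
\label{beta}
\end{equation}
Here $\theta_j=1$, except that in (II) $\theta_2$ and $\theta_3$ are
nonzero functions of $(\tau,\xi)$ alone. Let $\alpha_{jk}$ be a small
circle of fixed radius on sheet $j$ around the crossing point
$\lambda_{jk}$. In (II) we add a canonical pair $\alpha_1,\beta_1$ in the
core, on which $\rho$ tends to its values for Eq.~(\ref{core}).

These $2g$ cycles are a homology basis. The cycle $\alpha_{jk}$ meets only
$\beta_{jk}$, and meets it once. Hence we obtain a canonical system by
orienting the $\alpha_{jk}$ suitably and adding multiples of them to the
other cycles. The same holds if multiples of $\alpha_1,\beta_1$ have first
been added to the $\beta_{jk}$.

On $\alpha_{jk}$ ordinary perturbation theory applies. Absorb
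$\varepsilon V_{ll}$ into $a_l$, which affects only the error term in
Eq.~(\ref{alpha}) below. With $G_l=1/(e_j-e_l)$ and $v_j=1$ we have
\[
v_l=\varepsilon G_lV_{lj}
+\varepsilon^2G_l\sum_{n\ne j,l}V_{ln}G_nV_{nj}+O(\varepsilon^3),
\]
and $u_l$ follows by transposing $V$. In Eq.~(\ref{rho}) the second order
cancels:
\[
\frac{u\,dv-du\,v}{uv}=\varepsilon^3\sum_{l,n\ne j}
(V_{jl}V_{ln}V_{nj}-V_{jn}V_{nl}V_{lj})\,G_l^2\,dG_n+O(\varepsilon^4).
\]
The residue of $G_k^2\,dG_l-G_l^2\,dG_k$ at $\lambda_{jk}$ is $2c_{jkl}$,
where
\begin{align}
c_{jkl}&=(b_j-b_k)(b_j-b_l)(b_k-b_l)/D_{jkl}^3,\label{c}\\
D_{jkl}&=(b_k-b_j)(a_l-a_j)-(b_l-b_j)(a_k-a_j).\nonumber
\end{align}
The determinant $D_{jkl}$ vanishes exactly when the three lines meet. For
a counterclockwise circle we obtain
\begin{equation}
\ln\rho(\alpha_{jk})=-4\pi i\,\varepsilon^3J_{jk}+O(\varepsilon^4),
\qquad J_{jk}=\sum_{l\ne j,k}T_{jkl},
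\label{alpha}
\end{equation}
with $T_{jkl}=c_{jkl}\,\phi_{jkl}\,w_{jk}w_{kl}w_{lj}$. Here $c$ is
totally symmetric, $\phi$ and $T$ are totally antisymmetric, and
\begin{equation}
\phi_{jkl}=f_{jl}-f_{jk}f_{kl}\qquad(j<k<l).
\label{phi}
\end{equation}

We shall make the $J_{jk}$ vanish by building up the system in steps. We
start with the states $0,1,2,3$, add the state $4$ if $N$ is odd, and then
add pairs of states $p$ and $q=p+1$. Suppose that $\phi$ is nonzero on the
triples
\begin{equation}
\begin{array}{ll}
012,\ 013,\ 023, & \mbox{and in (I) also }123;\\
014,\ 124,\ 234,\ 034, & \mbox{if $N$ is odd};\\
0pq,\ 0kp,\ 0kq,\ kpq, & \mbox{for each added pair and }1\le k<p.
\end{array}
\label{triples}
\end{equation}
\emph{Then, for fixed $f_{jk}$ and a fixed core, the map
$(J_{jk})_{jk\in\mathcal E}$ has a stable zero as a function of the
remaining $a_j$, $b_j$ and $w_{jk}$, within the given configuration.}

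For four states fix any admissible lines. In (I) fix also
$w_{12},w_{13},w_{23}$. The three equations then prescribe nonzero values
of $w_{01}w_{02}$, $w_{01}w_{03}$ and $w_{02}w_{03}$, and have two
solutions. In (II) fix $w_{01}$. The equations $J_{02}/w_{02}=0$ and
$J_{03}/w_{03}=0$ then determine nonzero values of $w_{03}$ and $w_{02}$.
These zeros are isolated.

To add the state $4$, put $w_{k4}=\kappa X_k$ for $k=0,\dots,3$. The
earlier $J_{jk}$ change by $O(\kappa^2)$, and
\[
J_{k4}=\kappa^2X_k(SX)_k,\qquad
S_{kl}=c_{k4l}\,\phi_{k4l}\,w_{kl}=-S_{lk}.
\]
If all $X_k$ are nonzero, the three new equations are equivalent to
$SX=0$, because $X^TSX=0$. So the Pfaffian of $S$ must vanish. The
products $U_1=D_{014}D_{234}$, $U_2=D_{024}D_{314}$ and
$U_3=D_{034}D_{124}$ obey the Pl\"ucker identity $U_1+U_2+U_3=0$, and
\[
{\rm Pf}\,S=\left(\frac{C_1}{U_1^3}+\frac{C_2}{U_2^3}
+\frac{C_3}{U_3^3}\right)\prod_{k=0}^3(b_k-b_4).
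\]
The $C_n$ do not depend on $a_4,b_4$, and $C_1C_3\ne0$ by
(\ref{triples}). With $t=U_1/U_3$ the condition reads
\begin{equation}
(C_1+C_3t^3)(1+t)^3-C_2t^3=0,\qquad t\ne0,-1.
\label{sextic}
\end{equation}
There are at least two distinct solutions. This is clear for $C_2=0$.
Otherwise neither $0$ nor $-1$ is a root, and the polynomial
$C_3(t^6+3t^5+3t^4+\cdots)$ is not a sixth power.

One of these solutions is attained by an admissible line. In (I) fix a
generic $b_4$. Then $t$ is a nonconstant rational function of $a_4$ and
omits at most one value. It equals $0$, $-1$ or $\infty$ whenever line $4$
passes through an earlier crossing. In (II), $t$ is a M\"obius function of
$\lambda_{04}$ alone, with the values $0,-1,\infty$ at
$\lambda_{01},\lambda_{02},\lambda_{03}$. It also omits only one value,
and after fixing $\lambda_{04}$ we choose a generic slope.

For this line $S$ has rank two. Its kernel contains
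$(S_{12},S_{20},S_{01},0)$ and $(0,S_{23},S_{31},S_{12})$. Since
$S_{01}S_{12}S_{23}\ne0$, a generic combination has no zero entry. Near
such a point the solutions form a set of dimension $1+2$ in the six
variables $a_4,b_4,X$. A generic three-dimensional affine subspace through
the point meets this set in isolated points. Hence the earlier $J_{jk}$
together with $\kappa^{-2}J_{k4}$, $k=1,2,3$, have a stable zero at
$\kappa=0$, and therefore also for small $\kappa\ne0$.

To add a pair $p,q$, place both new lines close to line $0$:
\begin{gather*}
e_p=e_0+\kappa^2h_p,\quad e_q=e_0+\kappa^2h_q,\qquad
h_p=\lambda-\lambda',\quad h_q=\lambda''-\lambda,\\
w_{0p}=w_{0q}=\kappa^3,\quad w_{kp}=\kappa^2X_k,\quad
w_{kq}=\kappa^2Y_k,\quad w_{pq}=\kappa W.
\end{gather*}
Here $1\le k<p$, and $\lambda',\lambda''$ are generic constants. No new
triple crossing arises for small $\kappa\ne0$. By Eq.~(\ref{c}),
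$\kappa^6c_{0pq}$ is a nonzero constant. The quantities
$\kappa^4c_{0pk}$, $\kappa^4c_{0qk}$ and $\kappa^4c_{pqk}$ tend to
\[
\frac{dh/d\lambda}{(b_k-b_0)\,h(\lambda_{0k})^3}
\qquad\mbox{with}\quad h=h_p,\ h_q,\ h_q-h_p,
\]
respectively. The other new $c$ stay bounded. Consequently
\[
\kappa^{-1}(T_{0pk},\,T_{0qk},\,T_{pqk},\,T_{0pq})\to
(P_kX_k,\ Q_kY_k,\ R_kWX_kY_k,\ R_0W),
\]
where the constants $P_k,Q_k,R_k,R_0$ are nonzero by (\ref{triples}). All
other new $T$ are $O(\kappa^4)$.

The earlier $J_{jk}$ therefore change by $O(\kappa)$. The new equations
$J_{kp}=J_{kq}=J_{pq}=0$, divided by $\kappa$, tend to
\[
X_k(R_kWY_k-P_k)=0,\quad Y_k(R_kWX_k+Q_k)=0,\quad
W\Bigl(R_0+\sum_kR_kX_kY_k\Bigr)=0.
\]
Their solutions with nonzero entries are
\begin{equation}
X_k=-\frac{Q_k}{R_kW},\qquad Y_k=\frac{P_k}{R_kW},\qquad
W^2=\frac1{R_0}\sum_k\frac{P_kQ_k}{R_k}.
\end{equation}
As a function of $\lambda'$, the $k$th term of the sum has its only pole
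at $\lambda_{0k}$. These points are distinct, so the sum is nonzero for
generic $\lambda'$. There are thus two isolated solutions, and a stable
zero exists for small $\kappa\ne0$. This proves the statement following
(\ref{triples}). Each $\kappa$ is fixed before the next step, and
$\varepsilon$ is chosen last.

We now return to the exact phase factors. Impose the $2g$ conditions that
$\varepsilon^{-3}\ln\rho(\alpha_{jk})$ vanish and that $\rho$ take its
limiting values on the $\beta_{jk}$ and, in (II), on $\alpha_1,\beta_1$.
The unknowns now include the $f_{jk}$ with $jk\in\mathcal E$ and, in (II),
$(\tau,\xi)$. In the limit $\varepsilon\to0$ the system is triangular. The
conditions on the core have an isolated solution $(\tau,\xi)$,
Eq.~(\ref{beta}) then fixes the $f_{jk}$, and Eq.~(\ref{alpha}) leaves
$J_{jk}=0$. The limiting system has a stable zero, and so does the exact
one for small $\varepsilon>0$. Hence the prescribed values, and all values
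near them, are attained exactly.

In (I) take $f_{jk}=-1$ on $\mathcal E$. Then all $\phi_{jkl}=\pm2$, and
we obtain the list $(1,-1;\dots;1,-1)$. The group
${\rm Sp}(2g,\mathbb Z)$ is transitive on the nonzero vectors modulo $2$.
Together with the symmetric case, this shows that \emph{$\mathcal R_N$
contains all of $\{\pm1\}^{2g}$ for $N\ge4$.}

Configuration (II) shows that \emph{for $N\ge4$ every list}
\begin{equation}
(x,y;\,1,y_2;\,\dots;\,1,y_g),\qquad (x,y)\notin\{\pm1\}^2,
\label{normal}
\end{equation}
\emph{is an interior point of $\mathcal R_N$.} Choose a core that realizes
$(x,y)$, and index $y_2,\dots,y_g$ by $\mathcal E$. The group $\Gamma$
generated by $x$ and $y$ has at least three elements. We require only
$f_{jk}\theta_j/\theta_k\in y_{jk}\Gamma$, which leaves at least three
choices for each $f_{jk}$. Choose first $f_{02},f_{03}$, then
$f_{14},f_{24},f_{34}$ if $N$ is odd, and then $f_{pq},f_{kp},f_{kq}$ for
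each pair, in this order. By Eq.~(\ref{phi}), condition (\ref{triples})
forbids at most two values at each step, so it can be met. Adding
multiples of $\alpha_1,\beta_1$ to $\beta_{jk}$ now gives
$\rho(\beta_{jk})=y_{jk}$. The passage to a canonical system changes no
value, since $\rho(\alpha_{jk})=1$.

In the last step we use orbit closures of ${\rm Sp}(2g,\mathbb Z)$, as
Kapovich \cite{Kapovich:20} did for Haupt's theorem on the periods of
Abelian differentials. The interior of $\mathcal R_N$ is open and
invariant. It therefore suffices to show that \emph{the closure of the
orbit of any list outside $\{\pm1\}^{2g}$ contains a list of the form
(\ref{normal}).} We may take several limits in succession.

The closure of the ${\rm SL}(2,\mathbb Z)$ orbit of a nonzero vector in
$\mathbb R^2$ contains a vector $(0,c)$ with $c\ne0$. For commensurable
entries this is Euclid's algorithm. Otherwise the algorithm makes the
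first entry nonzero and arbitrarily small, and adding multiples of it
brings the second entry arbitrarily close to $1$.

Suppose that some entry of the list is not of modulus one. Apply this
remark to each nonzero vector $(\ln|x_n|,\ln|y_n|)$. The arguments of the
entries converge along a subsequence, and we reach a list with all
$|x_n|=1$. Next let ${\rm SL}(2,\mathbb Z)$ act on $(\beta_n,\beta_1)$,
and contragrediently on $(\alpha_n,\alpha_1)$, for $n=2,\dots,g$. In the
same way we reach a list in which $|y_1|\ne1$ and all other entries have
modulus one. If instead all entries have modulus one from the start, we
only move a pair outside $\{\pm1\}^2$ to the first place.

In either case $(x_1,y_1)\notin\{\pm1\}^2$, and the other entries have
modulus one. Applying the remark to $(\arg x_n,\arg y_n)$ for $n\ge2$
gives $x_n=1$ and leaves the first pair unchanged. This is the form
(\ref{normal}), and the theorem is proved.

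The group that is forbidden for three states can be exhibited directly for
four. Consider a ring of four sites threaded by a flux,
\begin{equation}
H=\begin{pmatrix}0&1&0&-2i\lambda\\ 1&0&\lambda&0\\ 0&\lambda&0&2\\
2i\lambda&0&2&0\end{pmatrix},\qquad
\Pi=E^4-5(1+\lambda^2)E^2+4(1+\lambda^4).
\label{ring}
\end{equation}
It is Hermitian for real $\lambda$. It is regular, with EPs at
$\lambda^4=-1$ and at $9\lambda^4+50\lambda^2+9=0$. Put
$t=\lambda^2/(E^2-\lambda^2-4)$ and $n_\pm=1+(1\pm4i)t$. Then
\begin{gather*}
\lambda^2=\frac{t(17t-3)}{1-3t},\qquad E^2=\frac{n_+n_-}{1-3t},\\
v^T=\left(1,\ \frac{n_+}{E},\ \frac{(1+4i)t}{\lambda},\
\frac{2(1+i)\,t\,n_+}{(1-3t)\lambda E}\right),
\end{gather*}
and $u$ follows by $i\to-i$ in the coefficients. Reversing the signs of
$v_2$ and $v_4$ gives an eigenvector for $-E$, so $u_2v_2+u_4v_4=uv/2$.
The form in Eq.~(\ref{rho}) is therefore $\frac12\,d\ln(n_+/n_-)$, and
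$\rho=\pm1$ on every cycle. Take a loop of $t$ that encloses $0$, $1/3$
and the zero of $n_+$, but neither $3/17$ nor the zero of $n_-$. It
restores both $\lambda$ and $E$ and has $\rho=-1$. Hence
$\mathcal G=\{\pm1,\pm i\}$.

We conclude that, for regular Hamiltonians $H_0+\lambda H_1$, the status
of the phase factor $i$ depends on the number of states. With two states
it occurs on no cycle. With three it can occur, but only together with
factors that are not fourth roots of unity. With four or more states the
factors on a canonical system are subject to no general restriction.

\end{document}
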